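# One extra particle: a short proof of the $N^{1-2/d}$ fluctuation bound for the Coulomb gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear statistic of the Coulomb gas is the interaction energy of the gas with one extra, smeared particle. Jensen's inequality therefore bounds its exponential moment by $Z_{N+1}/Z_N$, and the arithmetic–geometric mean inequality bounds this ratio in terms of the ground state energy. This gives a short, self-contained proof of the concentration inequalities of Cohen and Hernández in dimension $d\ge3$, with explicit constants. One lemma covers both the torus and $\mathbb R^d$. No estimate on the random potential and no confinement estimate is needed.

## 1. Introduction

Let $d\ge3$, $N\ge1$ and $\beta>0$. The Coulomb gas is the law $\mathbb P$ of $X=(x_1,\dots,x_N)$ with density proportional to
$$
\exp\Big(-\beta\sum_{i<j}g(x_i-x_j)-\beta N\sum_iV(x_i)\Big).
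$$
We consider the two settings of [CH], and identify measures with their densities.

**The torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.** Here $V=0$, and $g$ is the mean-zero solution of $-\Delta g=\delta_0-1$. We let $\mu$ be Lebesgue measure.

**Euclidean space.** Here $g>0$ is the solution of $-\Delta g=\delta_0$ that vanishes at infinity. The potential $V$ is lower semicontinuous, bounded below, finite on a set of positive capacity, and tends to $+\infty$ at infinity. Also $\int e^{-V}<\infty$.

We let $\mu$ be the equilibrium measure. By Frostman's theorem [S2, Theorem 2.1], it is a probability measure with compact support $\Sigma$, characterized by the existence of a constant $c_V$ such that
$$
\zeta:=g*\mu+V-c_V\ \ge0\ \text{ on }\mathbb R^d,\qquad \zeta=0\ \text{ on }\Sigma .
$$
These relations hold outside a set of zero capacity, hence almost everywhere. As in [CH], we assume that $\mu$ has a bounded density, and put $M=\|\mu\|_\infty$.

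In both settings we study
$$
F_\varphi(X)=\sum_{i=1}^N\varphi(x_i)-N\int\varphi\,d\mu .
$$

### Previous results

Serfaty [S1] first proved that $F_\varphi$ is of order at most $N^{1-2/d}$ over a wide range of temperatures. Her transport method needs more regularity ($\varphi\in C^3$ and $V\in C^7$ in [S1, Theorem 1]). It also applies at small scales, which we do not address.

The simplest proof known to me is that of Cohen and Hernández [CH]. Their main theorem states that for nonconstant $\varphi\in C^2(\mathbb T^d)$ and $A\ge C_d$,
$$
\mathbb P\big(|F_\varphi|\ge AN^{1-2/d}\|\Delta\varphi\|_\infty\big)\le 2e^{-\frac12A\beta N^{1-2/d}}. \tag{1}
$$
On $\mathbb R^d$, for $\beta\ge1/(N-1)$ and nonzero $\varphi\in C_c^2$ supported in $\Sigma$ with $\int\varphi\,d\mu=0$, they obtain
$$
\mathbb P\big(|F_\varphi|\ge AN^{1-2/d}\|\Delta\varphi\|_\infty\big)\le Ce^{\beta N^{1-2/d}(C-cA)}, \tag{2}
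$$
where $c,C>0$ depend on $V$.

The last step of their proof of (2), in [CH, §3.4], uses that $\mu$ is bounded away from zero on $\Sigma$. This hypothesis is missing from their statement. Proposition 5 below shows that it cannot simply be dropped.

### Results

**Theorem 1.** *On $\mathbb T^d$, for all $N\ge1$, $\beta>0$ and real $\varphi\in C^2$ with $|\Delta\varphi|\le1$,*
$$
\mathbb E\cosh(\beta F_\varphi)\le\exp\Big(\frac{d^2}{4}\,\beta N^{1-2/d}\Big).
$$

**Theorem 2.** *On $\mathbb R^d$, for all $N\ge1$, $\beta\ge1/N$ and real $\varphi\in C_c^2$ with $|\Delta\varphi|\le\mu$ almost everywhere,*
$$
\mathbb E\cosh(\beta F_\varphi)\le C_V\exp\big(\beta(MN)^{1-2/d}\big),\qquad C_V:=M\int e^{-\zeta}.
$$

The constant $C_V$ is finite because $\zeta\ge V-c_V$.

**These theorems imply (1) and (2).** Markov's inequality gives
$$
\mathbb P(|F_\varphi|\ge\lambda)\le2e^{-\beta\lambda}\,\mathbb E\cosh(\beta F_\varphi).
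$$
On the torus, apply this to $\varphi/\|\Delta\varphi\|_\infty$. On $\mathbb R^d$, if $\mu\ge a>0$ on $\Sigma$, apply it to $a\varphi/\|\Delta\varphi\|_\infty$. The left sides of (1) and (2) are then at most
$$
2e^{\beta N^{1-2/d}(d^2/4-A)}\qquad\text{and}\qquad 2C_V\,e^{\beta N^{1-2/d}(M^{1-2/d}-aA)},
$$
respectively. For complex $\varphi$ the same bounds hold with $A/\sqrt2$ in place of $A$. Indeed, convexity of $s\mapsto\cosh\sqrt s$ gives
$$
\cosh(|z|/\sqrt2)\le\tfrac12(\cosh\operatorname{Re}z+\cosh\operatorname{Im}z).
$$
In either case we obtain (2), and (1) with $C_d=2d^2$.

### What is new

The order $N^{1-2/d}$ is not new. The contribution is the proof, whose key step is to use $\mu\pm\Delta\varphi$ as the law of an additional particle.

The proof in [CH] derives an identity for conditional Gibbs measures and compares the potentials of $N-1$ and $N$ particles. It then bounds the $L^1$ norm of the potential through its negative part and concludes by duality. None of these steps occurs here.

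On $\mathbb R^d$, [CH] repeats that argument with weights and imports two results from Serfaty's book: an energy lower bound [S2, Corollary 5.5] and an exponential confinement estimate [S2, Corollary 5.26]. Here one lemma serves both settings, confinement is never used, and the energy bound is proved in a few lines.

Several ingredients are borrowed:

- From [CH] I keep the idea of averaging over particle labels to bring in the ground state energy.
- Expressing $Z_{N+1}/Z_N$ through a test particle is Widom's insertion method [W].
- Applying Jensen's inequality to a smeared particle also underlies the isotropic averaging of Leblé and Thoma; see [T].
- The energy bound is classical [LN]. Its heat kernel proof goes back to Elkies [L, Chapter VI]; see also [St].
- The recentering in Section 4 is a variant of the standard splitting formula [S2, Lemma 5.1].

Sections 2 and 3 prove Theorem 1, and Section 4 proves Theorem 2. Section 5 contains two complements that these proofs do not use.

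## 2. One extra particle

Let $m$ be a probability density on $S=\mathbb T^d$ or $\mathbb R^d$. Let $G(x,y)$ be a symmetric kernel on $S$, bounded below and finite off the diagonal. Put
$$
H_n=\sum_{1\le i<j\le n}G(x_i,x_j),\qquad Z_n=\int e^{-\beta H_n}\,dm^{\otimes n}\in(0,\infty).
$$
Write $\mathbb P_n=Z_n^{-1}e^{-\beta H_n}m^{\otimes n}$, and let $\mathbb E_n$ be the corresponding expectation.

**Lemma 3.** *Let $F(X)=\sum_{i=1}^Nf(x_i)$ with $f$ real. Suppose that:*

*(a) there are probability measures $\nu_+,\nu_-$ with $\frac12(\nu_++\nu_-)\le\kappa m$ and $\int G(x,y)\,d\nu_\pm(y)=\mp f(x)$ for all $x$;*

*(b) $\frac2{N+1}H_{N+1}\ge-B_N$ for every configuration of $N+1$ distinct points.*

*Then*
$$
\mathbb E_N\cosh(\beta F)\le\kappa\,\frac{Z_{N+1}}{Z_N}\le\kappa\,e^{\beta B_N}.
$$

*Proof.* We may ignore the null set of configurations with repeated points.

*Add a particle.* By (a), $\int H_{N+1}(X,y)\,d\nu_\pm(y)=H_N(X)\mp F(X)$. Jensen's inequality gives
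$$
e^{-\beta H_N(X)\pm\beta F(X)}\le\int e^{-\beta H_{N+1}(X,y)}\,d\nu_\pm(y). \tag{3}
$$
Average over the two signs and integrate in $X$ against $m^{\otimes N}$. This gives $Z_N\,\mathbb E_N\cosh(\beta F)\le\kappa Z_{N+1}$.

*Remove a particle.* For $Y\in S^{N+1}$, let $Y^j$ be $Y$ without its $j$th point. Each pair of points survives $N-1$ of the $N+1$ deletions. So by (b),
$$
\frac1{N+1}\sum_jH_N(Y^j)=\frac{N-1}{N+1}H_{N+1}(Y)\le H_{N+1}(Y)+B_N .
$$
By the arithmetic–geometric mean inequality,
$$
e^{-\beta H_{N+1}(Y)}\le\frac{e^{\beta B_N}}{N+1}\sum_je^{-\beta H_N(Y^j)} .
$$
Since $m$ has mass one, integrating gives $Z_{N+1}\le e^{\beta B_N}Z_N$. ∎

The exponent $1-2/d$ will come from one elementary integral: for $L>0$ and $d\ge3$,
$$
\int_0^\infty\min\{L,(4\pi t)^{-d/2}\}\,dt=\frac{d}{4\pi(d-2)}L^{1-2/d}\le\frac14L^{1-2/d}. \tag{4}
$$

## 3. Proof of Theorem 1

Apply Lemma 3 with $m=1$, $G(x,y)=g(x-y)$ and $f=\varphi-\int\varphi$.

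**Condition (a).** Take $\nu_\pm=1\pm\Delta\varphi$. These are probability densities with average $1$, and $g*\nu_\pm=\pm g*\Delta\varphi=\mp f$. So (a) holds with $\kappa=1$.

**Condition (b).** Comparing Fourier coefficients shows that $g=\int_0^\infty q_t\,dt$ away from the origin, where
$$
q_t(x)=\sum_{k\in\mathbb Z^d\setminus\{0\}}e^{-4\pi^2|k|^2t}e^{2\pi ik\cdot x}.
$$
The function $1+q_t$ is the heat kernel, so $q_t\ge-1$. The Fourier coefficients of $q_t$ are nonnegative, so $\sum_{i,j}q_t(y_i-y_j)\ge0$. For $N+1$ points, these two facts give
$$
\frac1{N+1}\sum_{i\ne j}q_t(y_i-y_j)\ge-\min\{N,q_t(0)\}. \tag{5}
$$
On the unit cube centered at a lattice point $k\ne0$ we have $|\xi|\le d|k|$. Hence
$$
q_t(0)\le\int_{\mathbb R^d}e^{-4\pi^2|\xi|^2t/d^2}\,d\xi=(4\pi t/d^2)^{-d/2}.
$$
Integrating (5) in $t$ and using (4) gives (b) with $B_N=\frac{d^2}4N^{1-2/d}$. ∎

## 4. Proof of Theorem 2

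Let $p_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, so that $g=\int_0^\infty p_t\,dt$. Put $u=g*\mu$. We have
$$
0\le p_t*\mu\le\min\{M,(4\pi t)^{-d/2}\}, \tag{6}
$$
and therefore $0\le u\le\frac14M^{1-2/d}$ by (4).

Recenter the kernel so that it has mean zero with respect to $\mu$ in each variable:
$$
G(x,y)=g(x-y)-u(x)-u(y)+\int u\,d\mu .
$$
Then
$$
\sum_{i<j}g(x_i-x_j)+N\sum_iV(x_i)=\sum_{i<j}G(x_i,x_j)+\sum_i(N\zeta-u)(x_i)+\text{const}.
$$
So the Coulomb gas is exactly the measure $\mathbb P_N$ of Section 2, with
$$
m=z^{-1}e^{-\beta(N\zeta-u)},\qquad z=\int e^{-\beta(N\zeta-u)}\le e^{\beta M^{1-2/d}/4}\int e^{-\zeta}.
$$
The last inequality uses $\zeta\ge0$ and $\beta N\ge1$. We apply Lemma 3 with $f=\varphi-\int\varphi\,d\mu$ and $\kappa=Mz$.

**Condition (a).** Take $\nu_\pm=\mu\pm\Delta\varphi$. These are probability densities with average $\mu$. Since $\zeta=0$ on $\Sigma$ and $u\ge0$,
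$$
\mu\le M\mathbf 1_\Sigma\le\kappa m. \tag{7}
$$
Using $\int G(x,y)\,d\mu(y)=0$, $\int\Delta\varphi=0$ and $g*\Delta\varphi=-\varphi$, we find
$$
\int G(x,y)\,d\nu_\pm(y)=\pm\Big(g*\Delta\varphi(x)-\int g*\Delta\varphi\,d\mu\Big)=\mp f(x). \tag{8}
$$

**Condition (b).** Off the diagonal, $G=\int_0^\infty q_t\,dt$, where now
$$
q_t(x,y)=p_t(x-y)-p_t*\mu(x)-p_t*\mu(y)+\int p_t*\mu\,d\mu .
$$
By (6), $q_t\ge-2M$ and $q_t(x,x)\le2(4\pi t)^{-d/2}$. Moreover,
$$
\sum_{i,j}q_t(y_i,y_j)=\Big\|p_{t/2}*\sum_i(\delta_{y_i}-\mu)\Big\|_{L^2}^2\ge0 .
$$
As in (5), for $N+1$ points it follows that
$$
\frac1{N+1}\sum_{i\ne j}q_t(y_i,y_j)\ge-2\min\{MN,(4\pi t)^{-d/2}\}.
$$
Integrating in $t$ gives (b) with $B_N=\frac12(MN)^{1-2/d}$.

Lemma 3 now yields
$$
\mathbb E\cosh(\beta F_\varphi)\le Mz\,e^{\beta B_N}\le C_V\,e^{\beta(MN)^{1-2/d}}.\qquad ∎
$$

## 5. Two complements

We keep the notation of Sections 3 and 4. The measures $\mathbb P_n$ with $n>N$ are formed with the same $m$ as $\mathbb P_N$. The kernel $G$ does not depend on $N$, so $Z_{n+1}\le e^{\beta B_n}Z_n$ for every $n\ge N$.

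### Gaussian tails

Adding several particles improves the exponential tails in (1) and (2) to Gaussian ones. For smoother $\varphi$ and $V$, Laplace transform bounds of this type appear in [S1, Theorem 1].

**Proposition 4.** *Under the hypotheses of Theorem 1 or 2, let $\sigma^2=\int|\nabla\varphi|^2$ and $b=B_{2N}+\beta^{-1}\log(2\kappa)$. Then $b=O(N^{1-2/d}+\beta^{-1})$, and*
$$
\mathbb P(|F_\varphi|\ge b+\lambda)\le2e^{-\beta\lambda^2/(2\sigma^2)}\qquad\text{for }0<\lambda\le N\sigma^2 .
$$

*Proof.* The bound on $b$ follows from the values of $B_N$ and $\kappa$ above. Let $k=\lceil\lambda/\sigma^2\rceil\le N$, and add $k$ independent particles with law $\nu_+\le2\kappa m$. Since
$$
\iint G\,d\nu_+\,d\nu_+=-\int f\,d\nu_+=\sigma^2,
$$
the average of $H_{N+k}$ over the new particles is $H_N-kF_\varphi+\binom k2\sigma^2$. Jensen's inequality, as in (3), gives
$$
\mathbb E\,e^{k\beta F_\varphi}\le e^{\beta\binom k2\sigma^2}(2\kappa)^k\frac{Z_{N+k}}{Z_N}\le e^{\beta\binom k2\sigma^2+k\beta b}.
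$$
We have $(k-1)\sigma^2\le\lambda\le k\sigma^2$, so Markov's inequality gives
$$
\mathbb P(F_\varphi\ge b+\lambda)\le e^{-k\beta\lambda/2}\le e^{-\beta\lambda^2/(2\sigma^2)}.
$$
The same argument applies to $-\varphi$. ∎

### Inequality (2) can fail if the density is not bounded below

**Proposition 5.** *There are a potential $V$ satisfying all the standing assumptions of Section 1, and $\varphi\in C_c^\infty$ supported in $\Sigma$ with $\int\varphi\,d\mu=0$, such that for $\beta=N^{2/d-1}$,*
$$
F_\varphi/N^{1-2/d}\to-\infty\quad\text{in probability as }N\to\infty .
$$
*Hence (2) fails for this $V$, for every choice of $c,C>0$.*

*Proof.* Let $D_r=\{|x|<r\}$. Let $K\subset D_1$ be compact and nowhere dense, with positive Lebesgue measure. Let $\mu=M\mathbf 1_{D_2\setminus K}$ be normalized to have mass one, and set
$$
V=(|x|-2)_+^2-g*\mu .
$$
This continuous potential satisfies the assumptions. Its equilibrium measure is $\mu$, with $\Sigma=\overline{D_2}$ and $\zeta=(|x|-2)_+^2$. For our choice of $\beta$, the quantities $\kappa$ and $\beta B_{N+1}$ stay bounded, while $\beta N\to\infty$.

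*Step 1: the positive numbers $\varepsilon_N=\mathbb P_{N+1}(x_{N+1}\in K)$ tend to $0$.* Let $\psi\in C_c^\infty(D_2)$ be nonnegative and equal to $1$ near $K$. Then $|\Delta\psi|\le C_\psi\mu$ for some constant $C_\psi$. Apply Lemma 3 with $N+1$ particles to $(\psi-\int\psi\,d\mu)/C_\psi$. By convexity of $\cosh$,
$$
\beta(N+1)\Big|\mathbb E_{N+1}\psi(x_{N+1})-\int\psi\,d\mu\Big|=O(1).
$$
So $\limsup\varepsilon_N\le\int\psi\,d\mu$. This integral can be made arbitrarily small, because $K$ is compact and $\mu(K)=0$.

*Step 2: the test function.* Choose $\varphi\in C_c^\infty(D_2)$ with $\Delta\varphi>0$ on $D_1$, $\int\varphi\,d\mu=0$ and $|\Delta\varphi|\le M$. To construct it, cut off $|x|^2$ outside $\overline{D_1}$, subtract a suitable bump supported in $D_2\setminus\overline{D_1}$, and multiply by a small constant.

Then $\nu=\mu+\Delta\varphi$ is a probability density with $\nu(K)>0$. By (7), $\nu\le2\kappa m$. The computation (8) applies with $\nu_+=\nu$.

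*Step 3: add a particle with law $\nu$.* Let $w=1/\varepsilon_N$ on $K$ and $w=1$ elsewhere. Jensen's inequality gives
$$
\varepsilon_N^{-\nu(K)}e^{-\beta H_N(X)+\beta F_\varphi(X)}\le\int w(y)\,e^{-\beta H_{N+1}(X,y)}\,d\nu(y).
$$
Integrating in $X$, we obtain
$$
\varepsilon_N^{-\nu(K)}\,\mathbb E\,e^{\beta F_\varphi}\le2\kappa\frac{Z_{N+1}}{Z_N}\,\mathbb E_{N+1}w(x_{N+1})\le4\kappa e^{\beta B_N}=O(1).
$$
Thus $\mathbb E\,e^{\beta F_\varphi}\to0$, so $\beta F_\varphi=F_\varphi/N^{1-2/d}\to-\infty$ in probability.

For each fixed $A$, the left side of (2) therefore tends to $1$. Its right side equals $Ce^{C-cA}$, which is less than $1$ for large $A$. ∎
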